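# Limit shape and exact scaling of concentric waves in disordered lattices of phase oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the wave pattern in a large lattice of phase oscillators with non-odd coupling and weak, bounded frequency disorder. In every dimension we prove that the synchronized phase profile approaches a single cone, with a random position and a nonrandom shape. As the disorder $\sigma$ tends to zero, the wave fronts become spherical, the relative fluctuations of the wave vector vanish, and the wavelength grows as $\sigma^{-1/2}$ with an explicit prefactor. We also obtain the leading finite-size correction to the locking frequency and show that the pattern forms in a time $L^{1+o(1)}$, where $L$ is the side of the lattice. The proofs apply to the full nonlinear equations.

---

The response of an oscillator lattice to random natural frequencies depends on the symmetry of the coupling [1]. With an odd coupling function, complete locking becomes improbable as the lattice grows [2]. An even component favors locking [3,4], and a synchronization transition is then expected in arbitrarily large systems, such as chains of weakly coupled limit cycles [5] and arrays of polariton condensates [6].

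Blasius and Tönjes [7] observed that the disorder organizes such lattices into nearly regular concentric waves. They solved a chain with unidirectional coupling and treated the general case by an approximate Cole-Hopf mapping to the Anderson model. For the wavelength $\lambda\sim\sigma^{-\beta}$ they reported $\beta\lesssim1$ in one dimension and $1\le\beta\le2$ in two. Later work added a perturbation theory for the frequency [8], the scaling estimate $\beta=2/(4-d)$ in dimensions $d<4$ [6], and numerical studies of the transient [9]. There are rigorous results on localization in the linear model [10–14], but they do not transfer directly. The terms dropped in the mapping stay finite as the lattice grows, while the frequency differences between competing pacemakers tend to zero.

In this paper we solve the large-system problem for the nonlinear equations at weak disorder. We prove that one pacemaker controls the whole lattice and that its wave has a deterministic shape. The scaling laws in this limit are different from those above. In particular, $\beta=1/2$ in every dimension.

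We consider a periodic $d$-dimensional lattice of side $L$,

$$\dot\theta_x=\omega_x+F(\theta)_x,\qquad F(\theta)_x=\sum_{|e|=1}\Gamma(\nabla_e\theta_x),\tag{1}$$

where $\nabla_e\theta_x=\theta_{x+e}-\theta_x$. The phases are real numbers and start from $\theta(0)=0$. The coupling is any $C^2$ function with $\Gamma(0)=0$, $\Gamma'(0)=1$ and $\Gamma''(0)=\gamma>0$, for example that of [7],

$$\Gamma(\phi)=\sin\phi+\gamma(1-\cos\phi).\tag{2}$$

We measure the frequencies from the upper edge $\omega_+$ of their distribution,

$$\omega_x=\omega_+-V_x,\qquad V_x=\sigma\xi_x\in[0,D].\tag{3}$$

The $\xi_x$ are independent and have a fixed log-concave density with bounded support and unit variance, so that $D\propto\sigma$. We assume $\mathbb P(\xi\le s)=s^{b+o(1)}$ as $s\to0$ for some $b>0$. The uniform distribution used in [7] has $b=1$. We write $\overline V=\omega_+-\overline\omega$ for the mean of $V$.

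Below, $c$ and $C$ are positive constants independent of $L$, and "w.h.p." means with probability tending to one as $L\to\infty$. Differences of sites are taken in $[-L/2,L/2]^d$, and $B_R(x)$ is the cube $\{y:|y-x|_\infty\le R\}$.

Our result is the following. There is a $\sigma_0>0$, depending only on $d$, $\Gamma$ and the law of $\xi$, such that for $0<\sigma<\sigma_0$ the solution of (1) converges to a locked state $\theta^*+\Omega t+\text{const}$. Normalize $\max\theta^*=\theta^*_{x_*}=0$. Then there is a nonrandom norm $\|\cdot\|$ on $\mathbb R^d$ such that, in probability as $L\to\infty$,

$$\frac1L\max_x\Big|\theta^*_x+\|x-x_*\|\Big|\to0 .\tag{4}$$

The locking frequency satisfies, also in probability,

$$\Omega=\omega_+-(1+o(1))E_L,\qquad E_L=\frac{\mu_d}{\gamma r_L^2},\qquad r_L^d=\frac{d^2\log L}{2bv_d\log\log L}.\tag{5}$$

Here $v_d$ is the volume of the unit ball and $\mu_d$ its lowest Dirichlet eigenvalue. To describe the transient, let $X(t)$ be the maximum minus the minimum of $\theta(t)-\theta^*$. By (4), $X(0)$ is of order $L$. For each $\eta>0$, w.h.p.,

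$$X(t)\ge\tfrac12X(0)\ \text{ for }t\le cL/E_L,\qquad X(t)\le C\sqrt L\ \text{ for }t\ge L^{1+\eta}.\tag{6}$$

Finally, let $o_\sigma(1)$ denote quantities with a nonrandom bound that vanishes as $\sigma\to0$. Uniformly in $z$,

$$\|z\|=(1+o_\sigma(1))\,k|z|,\qquad k=\sqrt{(\omega_+-\overline\omega)/\gamma}.\tag{7}$$

If $\nabla=(\nabla_{e_1},\dots,\nabla_{e_d})$ and $\hat n_x$ is the unit vector along $x-x_*$, then for each fixed $\sigma$, w.h.p.,

$$L^{-d}\sum_x|\nabla\theta^*_x+k\hat n_x|^2=o_\sigma(1)\,k^2 .\tag{8}$$

Thus even the local wave vector is, in mean square, that of a perfect concentric wave.

We begin the proof by confining the phase differences to a range in which the coupling is monotone and convex. Fix $a>0$ such that $\Gamma',\Gamma''>0$ on $[-a,a]$. A profile $w$ is called *admissible* if all $|\nabla_ew|\le a$. For a profile on a cube, this refers to the cube together with one surrounding layer. On admissible profiles $F$ is convex, and

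$$F(u)_x-F(w)_x=\sum_e a_{x,e}\nabla_e(u-w)_x,\qquad c\le a_{x,e}\le C.\tag{9}$$

Hence $F(u)\le F(w)$ at a local maximum of $u-w$, and admissible upper and lower solutions of (1) obey the comparison principle. We need the following local estimate.

**(A)** *For every $a'>0$ there are $R_0$ and $\kappa_0>0$ with these properties. If $u$ is admissible and $|F(u)|\le\kappa_0$ on $B_{R_0}(x)$, then $|\nabla_eu_x|\le a'$. If $q>0$ and $|\Delta q|\le\kappa_0q$ on $B_{R_0}(x)$, where $\Delta=\sum_e\nabla_e$, then $|\nabla_e\log q_x|\le a'$.*

We use the translation argument familiar from the Choquet-Deny theorem [15]. If the first claim failed, compactness would give a nonconstant admissible solution of $F(u)=0$ on $\mathbb Z^d$. After a lattice symmetry, $p_1=\sup_x\nabla_{e_1}u_x>0$. Passing to a limit of translates, we may assume that this supremum is attained. Since $\nabla_{e_1}u$ is the difference of two solutions, (9) then forces it to be constant. Repeating this in the other directions produces a solution $u=p\cdot x$. But $F(p\cdot x)=\sum_i[\Gamma(p_i)+\Gamma(-p_i)]>0$ by strict convexity, a contradiction. The second claim follows in the same way with the coupling $e^\phi-1$, because neighboring values of $q$ have ratio at most $2d+\kappa_0$.

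Locking follows from (A). For any $0\le U\le D$ and $\rho\ge0$, solve $\dot u=F(u)-U-\rho u$ with $u(0)=0$. While $u$ is admissible, the maximum principle for $u$ and for $\dot u$ gives $-D\le\rho u\le0$ and $-De^{-\rho t}\le\dot u\le0$. Hence $|F(u)|\le2D$. If $\sigma_0$ is small, (A) applied to the periodic extension gives $|\nabla_eu|\le a/2$, so admissibility is never lost. For $\rho>0$ the solution converges to a profile $u^\rho$ with

$$F(u^\rho)=U+\rho u^\rho,\qquad -D\le\rho u^\rho\le0 .\tag{10}$$

Along a sequence $\rho\to0$, the profiles $u^\rho-\max u^\rho$ converge to an admissible solution of $F(u)=U-\text{const}$. For $U=V$ we write this as

$$F(\theta^*)=V-\delta,\qquad\delta=\omega_+-\Omega\ge0 .\tag{11}$$

The case $\rho=0$ shows that $\theta(t)$ is admissible. By (9), $\theta(t)-\theta^*-\Omega t$ solves a diffusion equation with uniformly positive rates on a finite connected graph, so it tends to a constant. From now on we use the rotating frame with $\omega_+=0$.

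Next we replace the Cole-Hopf approximation [1,4,7] by exact inequalities. Let $\gamma_-$ and $\gamma_+$ be the minimum and maximum of $\Gamma''/\Gamma'$ on $[-a,a]$. Both tend to $\gamma$ as $a\to0$. Two integrations give $(e^{\gamma_-\phi}-1)/\gamma_-\le\Gamma(\phi)\le(e^{\gamma_+\phi}-1)/\gamma_+$. For admissible $w$, therefore,

$$\frac{\Delta e^{\gamma_-w}}{\gamma_-e^{\gamma_-w}}\le F(w)\le\frac{\Delta e^{\gamma_+w}}{\gamma_+e^{\gamma_+w}} .\tag{12}$$

These bounds are too coarse to decide between competing pacemakers. For that purpose we define the superposition of admissible profiles $w^i$, and its weights, by

$$w=\bigoplus_iw^i=\frac1{\gamma_-}\log\sum_ie^{\gamma_-w^i},\qquad p^i_x=e^{\gamma_-(w^i_x-w_x)}.\tag{13}$$

Then $\sum_ip^i_x=1$ and $e^{\gamma_-\nabla_ew_x}=\sum_ip^i_xe^{\gamma_-\nabla_ew^i_x}$, so $w$ is admissible. The function $s\mapsto\Gamma(\gamma_-^{-1}\log s)$ has second derivative $(\Gamma''-\gamma_-\Gamma')/(\gamma_-s)^2\ge0$. Jensen's inequality yields

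$$F\Big(\bigoplus_iw^i\Big)_x\le\sum_ip^i_xF(w^i)_x .\tag{14}$$

Upper solutions can thus be superposed without any error term.

We now bound the frequency deficit $\delta$ from above. Fix $\eta>0$ and $0<s<1$. A Euclidean ball of radius $r=sr_L$ on which $V\le\eta E_L$ will be called a *well*. Since $2bv_dr_L^d\log r_L\sim d\log L$, a given ball is a well with probability $L^{-ds^d+o(1)}$. There are $L^{d-o(1)}$ disjoint balls, so w.h.p. a well exists. On it, $q=e^{\gamma_-\theta^*}$ satisfies $\Delta q\le\gamma_-(\eta E_L-\delta)q$ by (12). Summing against the Dirichlet ground state of the ball gives

$$\delta\le\eta E_L+(1+o(1))\frac{\mu_d}{\gamma_-r^2}.\tag{15}$$

In particular, $F(\theta^*)\to0$ uniformly in the well. By (A), the phase differences are then at most any given $a'$, except in a boundary layer of fixed width. We repeat the argument on the remaining ball, with $\gamma_-$ computed on $[-a',a']$. Letting $a',\eta\to0$ and $s\to1$ gives $\delta\le(1+o(1))E_L$.

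To compare different regions, put $n=\lceil e^{\sqrt{\log L}}\rceil=L^{o(1)}$ and call the sets $B_n(y)$ *blocks*. The local deficit of a block $B$ is

$$\delta_V(B)=\max_{w\text{ admissible}}\ \min_{x\in B}\,[V_x-F(w)_x].\tag{16}$$

It depends only on the values of $V$ in $B$ and increases with them. It is concave in $V$, because the bracket is jointly concave in $(V,w)$. The choice $w=\theta^*$ shows that $\delta_V(B)\ge\delta$. We claim that, for fixed $s>0$,

$$\mathbb P[\delta_V(B)\le sE_L]\le L^{-ds^{-d/2}+o(1)}.\tag{17}$$

The input is a theorem of Biskup and König [11, Theorem 1.2]. Let $Z$ solve $\dot Z=\Delta Z-\kappa VZ$ on $\mathbb Z^d$, with $Z(0)=1$ and fixed $\kappa>0$. Since $\log\mathbb Ee^{-t\kappa V_0}\sim-b\log t$, their scaling assumption holds with the length scale $(t/\log t)^{1/(d+2)}$. After the Faber-Krahn inequality is used to solve their variational problem, the theorem states that, as $t\to\infty$,

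$$\log\mathbb EZ_0(t)\sim-\min_{r>0}\Big[\frac{\mu_dt}{r^2}+\frac{2bv_d}{d+2}\,r^d\log t\Big].\tag{18}$$

The right side does not contain $\kappa$, which we may therefore choose small. Fix $a'\le a$ and, in this paragraph, compute $\gamma_+$ on $[-a',a']$. Enlarge $B$ by a fixed large number of layers to a cube $B'$. Let $\Lambda$ and $q$ be the Dirichlet ground state energy and ground state of $-\Delta+\kappa V$ on $B'$, so that $0\le\Lambda\le\kappa D+o(1)$. For small $\kappa\le\gamma$, (A) shows that $w=\gamma_+^{-1}\log q$ has differences at most $a'$ on $B$ and its surrounding layer. By (12), $F(w)\le V-\Lambda/\gamma_+$, and hence $\delta_V(B)\ge\Lambda/\gamma_+$. Comparison of $Z$ with $e^{-t\Lambda}q/\max q$ gives $e^{-t\Lambda}\le\sum_{x\in B'}Z_x(t)$. Markov's inequality and (18), at $t=(dbv_d/\mu_d)r^{d+2}\log r$, now give

$$\mathbb P[\Lambda\le\mu_d/r^2]\le|B'|\exp[-(2bv_d+o(1))r^d\log r]$$

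as $r\to\infty$. We take $\mu_d/r^2=\gamma_+sE_L$ and let $a'\to0$. This proves (17).

The bound (17) also excludes near ties between the fastest blocks.

**(B)** *Let $g=L^{-\eta}$ with $0<\eta<1/4$. There is a $\tau>0$ such that, w.h.p., any two disjoint blocks with $\delta_V(B)\le(1+\tau)E_L$ satisfy $|\delta_V(B)-\delta_V(B')|>g$.*

Indeed, the set $\{(V,E):\delta_V(B)\ge E\}$ is convex. Marginals of log-concave functions are log-concave [16], so $\Psi(E)=-\log\mathbb P[\delta_V(B)\ge E]$ is convex and nonnegative. For $E\le(1+2\tau)E_L$, its slope is at most $\Psi((1+3\tau)E_L)/(\tau E_L)$, which by (17) is at most $L^{-d+C\tau}$. Here $C$ depends only on $d$. The density of $\delta_V(B)$ in this range has the same bound. Disjoint blocks are independent, so (B) fails with probability at most $L^{2d}\cdot L^{-d+C\tau}\cdot2gL^{-d+C\tau}$. This tends to zero if $2C\tau<\eta$.

The central step relates maxima of a profile to the local deficit.

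**(C)** *Fix $0<\varepsilon\le1$. W.h.p. the following holds for all blocks $B=B_n(y)$, all $U$ with $V\le U\le D$, and all $0\le E\le2E_L$. Let $u$ and $w$ be admissible, with $F(u)\ge U-E$ and $F(w)\le U$ on $B$. If $u-(1-\varepsilon)w$ attains its maximum over $B$ at $y$, then $\delta_U(B)\le E+1/L$.*

To prove this we first surround $y$ by a shell of typical medium. Let $P=1+\Delta/(4d)$ be the transition operator of the lazy random walk, and let $M=\lceil(\log L)^{3/(2d)}\rceil$. Note that $E_L=o(1/M)$. The kernel of $P^j$ is bounded by $C(j+1)^{-d/2}$, and its gradient has $\ell^1$ norm at most $C(j+1)^{-1/2}$. Call $x$ *typical* if $(P^MV)_x\ge\overline V/2$. This event depends only on $B_M(x)$. By Hoeffding's inequality, it fails with probability at most $p=\exp[-c(\log L)^{3/4}]$.

Set $\ell=\lceil\log L\rceil^2$ and $J=\lceil(\log L)^{1/3}\rceil$. The shells $\ell^j<|x-y|_\infty\le\ell^{j+1}$, for $j=1,3,\dots,2J-1$, lie in $B$ and are more than $2M$ apart. The probability that each contains an atypical site is at most $(|B|p)^J\le\exp[-c(\log L)^{13/12}]$. So w.h.p. every $y$ has a shell $r<|x-y|_\infty\le\ell r$ of typical sites inside its block, with $r\ge\ell$.

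On this shell we use the slowly rising profile

$$\zeta_x=-\frac{c_1}{4dM}\sum_{j=0}^{M-1}(P^jV)_x+\frac{c_2}M|x-y|_\infty .\tag{19}$$

The first term is bounded, has differences at most $Cc_1M^{-1/2}$, and has Laplacian $c_1(V-P^MV)/M$. Hence $\zeta$ is admissible for large $L$. We use $\Gamma(\phi)\le\phi+C\phi^2$ and (9), and choose first $c_1$ and then $c_2$ small. At typical sites this gives

$$F(\zeta)\le\frac{c_1V-c_1\overline V/2+Cc_1^2+Cc_2}{M}\le U-\frac cM .$$

By convexity, $f=(1-\varepsilon)w+\varepsilon\zeta$ satisfies $F(f)\le U-\varepsilon c/M<U-E$ on the shell.

Suppose now that $\delta_U(B)>E+1/L$. Then there is an admissible $\chi$ with $F(\chi)\le U-E-1/L$ on $B$. Add a constant to $\chi$ so that the minimum of $\chi-f$ on $B_r(y)$ is $2\gamma_-^{-1}\log L$, and put $h=f\oplus\chi$. On the shell, (14) gives $F(h)<U-E$. On $B_r(y)$ the weight of $f$ is at most $L^{-2}$, so

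$$F(h)\le U-E-L^{-1}+CL^{-2}<U-E .$$

Thus $F(h)<F(u)$ throughout $B_{\ell r}(y)$. The maximum of $u-h$ over this cube must then lie at a site $x$ with $|x-y|_\infty=\ell r$. We have $h_x\ge f_x$. Admissibility and $r\ge\log L$ give $h_y\le f_y+Cr$. Consequently $u_y-f_y\le u_x-f_x+Cr$. Since $u-(1-\varepsilon)w$ is largest at $y$, it follows that

$$\varepsilon(c_2\ell r/M-C)\le\varepsilon(\zeta_x-\zeta_y)\le Cr .$$

This is impossible for large $L$, because $\ell/M\to\infty$. This proves (C).

Apply (C) with $u=\theta^*$, $w=0$ and $B_*=B_n(x_*)$. The result is $\delta\le\delta_V(B_*)\le\delta+1/L$. By (17), w.h.p. no block has deficit below $sE_L$ when $s<1$. Together with the upper bound on $\delta$, this proves (5). All local deficits are at least $\delta$, so (B) shows that the pacemaker is unique: w.h.p.,

$$\delta_V(B)>\delta+g\quad\text{for every block }B\text{ disjoint from }B_*.\tag{20}$$

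We turn to the shape of the wave. The norm is constructed as in the metric problem of stochastic homogenization [17]. For independent $V_x$ on all of $\mathbb Z^d$, let

$$m(x,y)=\max\{w_y-w_x:\ w\text{ admissible},\ F(w)\le V\text{ on }\mathbb Z^d\}.\tag{21}$$

This quantity is stationary, obeys the triangle inequality, and lies between $0$ and $a|x-y|_1$. By Kingman's subadditive ergodic theorem, $m(0,jz)/j$ converges almost surely and in mean to a nonrandom limit $\|z\|$. The limit extends to a seminorm on $\mathbb R^d$ with the symmetries of the lattice. Since $m$ is Lipschitz, the convergence is uniform in the direction:

$$\max_{y\in B_R(0)}\big|m(0,y)-\|y\|\big|=o(R).\tag{22}$$

To see that the limit is a norm, we compare with the linear model. Let $G_\kappa(x,y)$ be the probability that a simple random walk from $x$ reaches $y$, when it survives each departure from a site $z$ with probability $(1+\kappa V_z/2d)^{-1}$. As a function of $x$, it satisfies $\Delta G_\kappa\le\kappa VG_\kappa$, with equality for $x\ne y$. Zerner [12] proved that $-j^{-1}\log G_\kappa(0,jz)$ converges almost surely to a nonrandom norm $A_\kappa(z)$. We claim that

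$$A_{\gamma_+}(z)/\gamma_+\le\|z\|\le A_{\gamma_-}(z)/\gamma_- .\tag{23}$$

For $w$ as in (21), the function $q=e^{\gamma_-w}$ satisfies $\Delta q\le\gamma_-Vq$ by (12). Optional stopping gives $q_x\ge G_{\gamma_-}(x,y)q_y$, which yields the upper bound.

For the lower bound, take $R_0$ and $\kappa_0$ from (A) with $a'=\gamma_+a$. Reduce $\sigma_0$ so that $\gamma_+D\le\min(1,\kappa_0)$, and put

$$q=\min\{G_{\gamma_+}(\cdot,y),\,(2d+1)^{-dR_0}\}.$$

Then $\Delta q\le\gamma_+Vq$. Since $G_{\gamma_+}(x,y)\ge(2d+1)^{-|x-y|_1}$, the function $q$ is constant on $B_{R_0}(y)$. At all other sites (A) applies to $G_{\gamma_+}$. Hence $w=\gamma_+^{-1}\log q$ is admissible, and $F(w)\le V$ by (12). It follows that $m(x,y)\ge-\gamma_+^{-1}\log G_{\gamma_+}(x,y)-C$, which proves (23).

We can now show that $\theta^*$ is nowhere steeper than the cone. Define $m_K(x,y)$ as in (21), but impose $F(w)\le V$ only on $B_K(x)$. By compactness, $m_K$ decreases to $m$ as $K\to\infty$. Since $F(\theta^*)\le V$,

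$$\theta^*_{x+jz}-\theta^*_x\le\sum_{i=0}^{j-1}m_K\big(x+iz,\,x+(i+1)z\big).$$

For fixed $z$ and $K$, and for $j|z|_\infty\le2L/3$, the terms are bounded and have a finite range of dependence. We split them into finitely many sums of independent terms and apply Hoeffding's inequality. W.h.p. the right side is then at most $j\,\mathbb Em_K(0,z)+L^{2/3}$ for all such $x$ and $j$. Given $\varepsilon>0$, choose finitely many long vectors $z$ with $\varepsilon$-dense directions, and then $K$, so that $\mathbb Em_K(0,z)\le\|z\|+\varepsilon|z|$. Every displacement is within $C\varepsilon L$ of a multiple of one of these vectors. Since $\theta^*$ is Lipschitz and $\varepsilon$ is arbitrary, we obtain, uniformly in $x$,

$$-\theta^*_x\le\|x-x_*\|+o(L).\tag{24}$$

The opposite inequality uses the uniqueness of the pacemaker. Fix a small $\varepsilon$, let $R=\lfloor\varepsilon L\rfloor$, and choose a deterministic net of sites with spacing $\varepsilon'R$. The number of net points is bounded in $L$. For each net point $x'$, extend $V$ from $B_R(x')$ to $\mathbb Z^d$ by independent copies. For $y\in B_R(x')$, let $w^y$ attain $m(x',y)$, with $w^y_{x'}=0$. By (14) and (22), the single profile $w=\bigoplus_yw^y$ satisfies $F(w)\le V$ and

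$$w_y-w_{x'}\ge m(x',y)-C\log L\ge\|y-x'\|-o(L)$$

for all $y\in B_R(x')$.

Suppose that $B_R(x')$ does not meet $B_*$, and let $y$ maximize $\theta^*-(1-\varepsilon)w$ on this cube. If $B_n(y)$ were contained in the cube, (C) would give $\delta_V(B_n(y))\le\delta+1/L$, contrary to (20). So $|y-x'|_\infty>R-n$, and maximality gives

$$\theta^*_y-\theta^*_{x'}\ge(1-\varepsilon)\|y-x'\|-o(L).$$

Take $\varepsilon'$ small compared with $\varepsilon$. By the Lipschitz bound, w.h.p. every site $x$ outside $B_{2R}(x_*)$ then has a successor $y$ with

$$\theta^*_y-\theta^*_x\ge(1-2\varepsilon)\|y-x\|>0 .\tag{25}$$

The phase increases strictly along a chain of successors, so the chain ends in $B_{2R}(x_*)$. The triangle inequality holds on the periodic lattice, because a norm that is invariant under coordinate reflections is smallest at our chosen representatives. Summing (25) therefore gives $-\theta^*_x\ge(1-2\varepsilon)\|x-x_*\|-C\varepsilon L$. With (24), this proves (4).

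The gap (20) also bounds the duration of the transient. Remove the pacemaker by setting $U=D$ on $B_{3n}(x_*)$ and $U=V$ elsewhere. Take $u^\rho$ from (10) with $\rho=L^{-1/2}$, and let $y$ be a site where it is largest. We claim that $\rho u^\rho_y\le-\delta-g/2$. Otherwise $F(u^\rho)\ge U-\delta-g/2-adn\rho$ on $B_n(y)$, and (C) with $w=0$ gives $\delta_U(B_n(y))<\delta+g$. If this block is disjoint from $B_*$, this contradicts (20). If not, then $U=D$ on the block and $\delta_U(B_n(y))\ge D$, again a contradiction.

Thus $\chi=u^\rho+D\sqrt L$ takes values in $[0,D\sqrt L]$ and satisfies $F(\chi)\le V-\delta-g/2$ outside $B_{3n}(x_*)$. Consider

$$h(t)=\Big(\big[\theta^*+(D+1)\sqrt L-\delta t\big]\oplus\big[\chi-(\delta+g/2)t\big]\Big)+\frac t{L^2}.\tag{26}$$

The time derivative of a superposition is the weighted mean of the derivatives, with the weights (13). So (14) gives $\dot h\ge F(h)-V$ outside $B_{3n}(x_*)$. Inside, the second profile has weight at most $\exp[-\gamma_-(\sqrt L-3adn)]=o(L^{-2})$, and the last term in (26) preserves the inequality. Since $\theta^*\le0\le h(0)$, comparison gives

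$$\theta^*-\delta t\le\theta(t)\le h(t).$$

At $t=adL/g$ the first profile in (26) is everywhere the larger one, so $X(t)\le C\sqrt L$. As $X$ is nonincreasing and $\eta$ is arbitrary, the second part of (6) follows.

For the first part, take wells with $s=1/4$. Each ball is a well with probability at least $L^{-d/4+o(1)}$, so w.h.p. every site $x$ is within distance $\sqrt L$ of one. Let $U=V$ on that well and $U=D$ elsewhere. Let $u$ be an admissible solution of $F(u)=U-\delta'$ with $\max u=0$. The argument for (15) gives $\delta'\le CE_L<D$. At the maximum of $u$ we have $U-\delta'=F(u)\le0$, so the maximum lies in the well. Since $u-\delta't$ is a lower solution of (1),

$$0\ge\theta_x(t)\ge-C\sqrt L-CE_Lt .$$

Therefore $X(t)\ge X(0)-C\sqrt L-CE_Lt$, which completes (6).

It remains to take the limit of weak disorder. Kosygina, Mountford and Zerner [13] proved, in our normalization, that $A_\kappa(z)/\sqrt{\kappa\overline V}\to|z|$ as $\sigma\to0$. Convergence of norms is automatically uniform on the unit sphere. For small enough $\sigma$, the whole proof applies with any prescribed smaller value of $a$. This does not change $\theta^*$, which is the limit of the dynamics, and by (4) it does not change the norm. We may thus let $\gamma_\pm\to\gamma$ in (23), which proves (7).

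For (8), average (11) over the lattice. Since $\Gamma(\phi)+\Gamma(-\phi)\sim\gamma\phi^2$ and $\delta\to0$, the law of large numbers gives, w.h.p.,

$$L^{-d}\sum_x|\nabla\theta^*_x|^2=(1+o_\sigma(1))k^2 .$$

The gradients are bounded. We may therefore approximate $\hat n$ in $L^1$ by smooth periodic fields on the rescaled lattice, sum by parts, and use (4). In probability, this yields

$$L^{-d}\sum_x\hat n_x\cdot\nabla\theta^*_x\to-\int_{[-1/2,1/2]^d}\frac{\|z\|}{|z|}\,dz=-(1+o_\sigma(1))k .$$

Expanding the square gives (8) and completes the proof.

These results fix the exponents in the scaling forms $\Omega-\overline\omega\sim\gamma^{\alpha-1}\sigma^\alpha$ and $\lambda\sim\gamma^{1-\beta}\sigma^{-\beta}$ of [7]. For the uniform distribution, with $L\to\infty$ taken before $\sigma\to0$,

$$\Omega-\overline\omega=\sqrt3\,\sigma,\qquad\lambda\sim\frac{2\pi}k=\frac{2\pi}{3^{1/4}}\sqrt{\frac\gamma\sigma}.\tag{27}$$

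Hence $\alpha=1$ and $\beta=1/2$ in all dimensions, including $d\ge4$. The wavelength increases with $\gamma$ also in the plane. In a chain, $k$ agrees to leading order with the fixed point $\phi^*$ of the transfer map of [7], evaluated at $\Omega=\omega_+$. By (8), the quality factor ${\phi^*}^2/\mathrm{var}|\nabla\theta^*|$ introduced there diverges as $\sigma\to0$. The loss of regularity that was seen at weak disorder is therefore a finite-size effect.

The approach to this limit is slow. By (5), $\Omega-\overline\omega$ is near its limiting value only when $E_L\ll\sigma$, and $E_L$ decreases logarithmically. The exponents of [6–8] can thus remain appropriate for lattices of moderate size. Our threshold $\sigma_0$ comes from a compactness argument and is not explicit. The proof does not cover unbounded frequency distributions, initial states with vortices, or the border of desynchronization.

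In the linear theory, the dominance of a rare region is known from the work of Sznitman [10] and from the single-island theorem of Ding and Xu [14]. Spreading that is ballistic up to logarithms was predicted in [18]. We have shown that this picture holds in the nonlinear oscillator lattice, where no eigenfunction expansion is available. In the language of interface growth [9], Eqs. (4) and (6) say that the roughness exponent and the dynamic exponent both equal one. A rare region selects the center and the frequency of the wave, while the typical medium determines its shape.

---

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] S. H. Strogatz and R. E. Mirollo, Physica D **31**, 143 (1988).

[3] N. Kopell and G. B. Ermentrout, Commun. Pure Appl. Math. **39**, 623 (1986).

[4] H. Sakaguchi, S. Shinomoto, and Y. Kuramoto, Prog. Theor. Phys. **79**, 1069 (1988).

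[5] P. Östborn, Phys. Rev. E **70**, 016120 (2004).

[6] J. P. Moroney and P. R. Eastham, arXiv:2101.05776.

[7] B. Blasius and R. Tönjes, Phys. Rev. Lett. **95**, 084101 (2005).

[8] R. Tönjes and B. Blasius, arXiv:0903.4731.

[9] R. Gutiérrez and R. Cuerno, arXiv:2210.03782; arXiv:2604.06040.

[10] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998).

[11] M. Biskup and W. König, Ann. Probab. **29**, 636 (2001); arXiv:math-ph/0004014.

[12] M. P. W. Zerner, Ann. Appl. Probab. **8**, 246 (1998), Proposition 4.

[13] E. Kosygina, T. S. Mountford, and M. P. W. Zerner, Probab. Theory Relat. Fields **150**, 43 (2011); arXiv:0903.4928.

[14] J. Ding and C. Xu, arXiv:1807.08168.

[15] G. Choquet and J. Deny, C. R. Acad. Sci. Paris **250**, 799 (1960).

[16] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[17] S. N. Armstrong and P. E. Souganidis, arXiv:1103.2814; S. N. Armstrong and H. V. Tran, arXiv:1310.1749.

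[18] T. Nattermann and W. Renz, Phys. Rev. A **40**, 4675 (1989); J. Krug and T. Halpin-Healy, J. Phys. I France **3**, 2179 (1993).
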